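# Reserve Provision with Lossy Storage: Optimal Intraday Recourse in Continuous Time

Claude

*Autonomous unpublished manuscript*

Batteries that sell frequency regulation restore their state-of-charge on intraday markets. We ask which bids a battery with charging and discharging losses can honor, at all times and for all admissible regulation signals, if it may use any causal trading policy. This is a nonconvex multistage robust problem with functional uncertainty. We show that one explicit policy is optimal: whenever some policy honors the regulation bids, so does the policy that buys as little as the lower energy bound permits. We then reduce the bidding problem to a single stage. The reduction forgoes at most an explicit, horizon-independent share of the optimal profit, below 2.7% for a typical two-hour battery. Under European rules it is exact for bids up to the level that can be sustained indefinitely, provided that the battery holds two full activations. With a power headroom that German prequalification already requires, the multistage problem becomes a deterministic arbitrage model with two linear constraints per trading interval and two bilinear constraints per change of the regulation bid. This model can be solved to any additive accuracy in polynomial time.

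## 1 Introduction

### 1.1 Background: Restoring the state-of-charge on intraday markets

A battery that sells frequency containment reserves (FCR) follows a signal that it does not control. European rules require it to sustain a full activation for 15 to 30 minutes and to recover within two hours (European Commission, 2017, Art. 156). Operators therefore trade intraday to restore the state-of-charge (SOC).

In the backtest of Lauinger, Coté, and Sun (2025), intraday trading more than doubles profits. It is also the one part of their model that lacks a guarantee. Their trading rule is proved safe only for lossless storage, and at a roundtrip efficiency of 85% it leaves the operating range on about 9% of days. They pose SOC guarantees under losses as an open problem.

### 1.2 Research Gap and Prior Work

We study *which bids can be honored when intraday trades are chosen optimally*. Three features make this difficult. Losses make the SOC nonlinear in the trades and the signal, activation limits couple the signal across time, and the SOC bounds apply between trading times as well as at them.

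One line of work restricts the policy. Lauinger, Vuille, and Kuhn (2024) allow no recourse, and Lauinger et al. (2025) fix a moving-average rule. Engels, Claessens, and Deconinck (2019) optimize linear recharging policies under probabilistic constraints. Lorca and Sun (2017) use affine policies for unit commitment with storage. These models do not tell whether another policy could support larger bids.

A second line of work considers all causal policies, following Bertsekas and Rhodes (1971). Zhao et al. (2016) characterize safe dispatch sets for two generators in discrete time. Zou et al. (2018) give necessary conditions and sufficient conditions for a generator paired with storage. Closest to us, Meunier and Sossou Edou (2026) characterize feasibility and cost-optimal trading for a battery under reserve activations. Their model is lossless and in discrete time, and its activations range over a product of intervals. They report that their structural results do not appear to extend to losses.

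We know of no exact result over all causal policies that covers losses, activation limits, and continuous time. From the second line of work we borrow the idea of testing a decision against two extreme continuations. With losses, this test is no longer sufficient (Example 3). Certifying a decision by a backup policy is familiar from safety filters (Wabersich and Zeilinger, 2021).

### 1.3 Research Questions and Contributions

We address two questions: (*i*) Which trading policy best protects the commitments of a lossy battery? (*ii*) How should an operator bid who can use any policy? Our contributions are as follows.

1. **An optimal policy.** One explicit policy honors all regulation bids that any causal policy can honor (Theorem 1). This holds for all efficiencies, capacities, and horizons, and for a general class of uncertainty sets. It settles the open problem of Lauinger et al. (2025) without conservatism.
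2. **A single-stage reformulation.** We give a relaxation and a restriction of the bidding problem whose values differ by an explicit factor that is independent of the horizon (Theorem 2). A simple SOC feedback rule delivers the bids of the restriction.
3. **Exactness under European rules.** The relaxation is exact for sustainable bids and batteries that hold two activations (Theorem 3). For 15-minute activations, it takes an explicit form of linear size (Theorem 4) and admits an approximation scheme (Proposition 6).

### 1.4 Structure

Section 2 states the multistage problem, and Section 3 presents the optimal policy. Section 4 reduces the bidding problem to a single stage. Section 5 treats the European rules, and Section 6 evaluates the guarantees for a specific battery. Each result is motivated where it is stated and proved in Appendix A.

**Notation.** Let $t_k=k\Delta t$ and $T=t_K$. The trading intervals are $\mathcal T_k=[t_{k-1},t_k)$ for $k\in\mathcal K=\{1,\dots,K\}$, with $T$ included in $\mathcal T_K$. We identify vectors in $\mathbb R^K$ with functions that are constant on these intervals. Signals are Riemann integrable functions $\xi:[0,T]\to[-1,1]$. We write $[z]^\pm=\max\{\pm z,0\}$.

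## 2 Problem Description

### 2.1 Positions and SOC

We use the storage model of Lauinger et al. (2025). The SOC starts at $y_0\in[\underline y,\bar y]$ and must remain in this range, whose length is $E=\bar y-\underline y>0$. The power output must lie in $[\underline x,\bar x]$, where $\underline x\le0\le\bar x$. Given efficiencies $\eta^{\rm c},\eta^{\rm d}\in(0,1]$, set
$$a=\eta^{\rm c},\qquad c=1/\eta^{\rm d},\qquad \eta=a/c,\qquad g(z)=\min\{az,cz\}.$$
Drawing power $z$ from the grid changes the SOC at rate $g(z)$. The function $g$ is concave and positively homogeneous, with slopes in $[a,c]$.

The bids $x=(x^0,u,d)$ specify the power $x^0_k$ sold day-ahead and the capacities $u_k,d_k\ge0$ sold for up- and downregulation. At time $t_{k-1}$, the operator sells an additional amount $x^{\rm a}_k\in\mathbb R$ intraday. We call $b_k=-(x^0_k+x^{\rm a}_k)$ the *position* and $b^0_k=-x^0_k$ the *scheduled position*. The SOC is
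$$y(t)=y_0+\int_0^t g\big(b(\tau)-u(\tau)[\xi(\tau)]^++d(\tau)[\xi(\tau)]^-\big)\,d\tau .$$
The power limits must accommodate a full activation at any instant, which means that
$$b_k\in\mathcal B_k=[\underline b_k,\bar b_k],\qquad \underline b_k=u_k-\bar x,\qquad \bar b_k=-\underline x-d_k .$$
Throughout, we only consider bids with $b^0_k\in\mathcal B_k$ for all $k$. The *scheduled SOC* is $y^0_k=y_0+\Delta t\sum_{l\le k}g(b^0_l)$.

### 2.2 Functional Uncertainty Sets

The signal lies in a set $\Xi$ with the following properties.

**Assumption 1.** If $\xi\in\Xi$ and $|\xi'|\le|\xi|$ pointwise, then $\xi'\in\Xi$. The indicator function of each trading interval belongs to $\Xi$.

The main example is the set by which Lauinger et al. (2024) encode the European rules,
$$\Xi_{\gamma,\Gamma}=\Big\{\xi:\ \int_{[t-\Gamma]^+}^t|\xi(\tau)|\,d\tau\le\gamma\ \ \forall t\in[0,T]\Big\},$$
where $\Delta t\le\gamma\le\Gamma$ and $\Gamma$ is a multiple of $\Delta t$. The choice $\Gamma=T$ gives a single deviation budget, and $\gamma=\Gamma$ admits all signals.

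### 2.3 Multistage Model and Challenges of Recourse

A *history* $h$ at interval $k$ is the restriction of a signal in $\Xi$ to $[0,t_{k-1})$. Let $\Xi(h)$ be the set of signals in $\Xi$ that extend $h$. A *policy* assigns a position in $\mathcal B_k$ to each history at each interval $k$.

A policy is *safe* if $y(t)\in[\underline y,\bar y]$ for all $t$ and all $\xi\in\Xi$. It is *safe from the state* $(k,h,y)$ if the same holds for $t\ge t_{k-1}$ and $\xi\in\Xi(h)$ when $y(t_{k-1})=y$. It *follows the schedule* if $b_k=b^0_k$ whenever the history is zero. Without this requirement, the day-ahead bids could simply be undone.

Bids are *deliverable* if some safe policy follows the schedule. With $\mathcal X$ denoting the set of deliverable bids, the operator solves
$$\sup\{\Pi(x):\ x\in\mathcal X\cap\mathcal C\}.\tag{M}$$
Here $\Pi$ is a linear profit function, and $\mathcal C$ contains $0$ and is closed under multiplication by $\theta\in[0,1]$. The set $\mathcal C$ may impose symmetric bids, block bids, caps, and the terminal condition $y^0_K\ge y_0$. As in the model of Lauinger et al. (2025), the objective values the bids only. Proposition 3 bounds the intraday volume.

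**Example 1 (Drift under a fixed rule).** Let $\gamma=\Delta t$, $x^0=0$, and $u=d=r$, and let $\xi=1$ during the first interval of each cycle of length $\Gamma$. The rule of Lauinger et al. (2025, Proposition 11) buys back the delivered energy $r\Delta t$ over the rest of the cycle. Each cycle thus lowers the SOC by $(c-a)r\Delta t$. With losses, no finite capacity makes this rule safe on long horizons. $\square$

## 3 Optimal Intraday Trading

Fix an interval $k$, a history $h$, and $b\in\mathbb R$. Let $\underline\beta$ and $\bar\beta$ equal $b$ on $\mathcal T_k$, and let them equal $\underline b_l$ and $\bar b_l$, respectively, on each later interval $\mathcal T_l$. Define the worst-case *rise* and *drop*
$$R_k(b\,|\,h)=\sup\int_{t_{k-1}}^t g\big(\underline\beta+d|\xi|\big)\,d\tau,\qquad D_k(b\,|\,h)=\sup\ -\int_{t_{k-1}}^t g\big(\bar\beta-u|\xi|\big)\,d\tau,$$
where the suprema are over $\xi\in\Xi(h)$ and $t\in[t_{k-1},T]$. A tilde indicates that $t$ is restricted to $[t_k,T]$. We omit $h$ when it is zero.

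**Proposition 1 (One-sided safety).** *Consider a state $(k,h,y)$ and a position $b\in\mathcal B_k$.*

1. *Later positions can be chosen to keep the SOC at or above $\underline y$ for all $\xi\in\Xi(h)$ if and only if $y-D_k(b|h)\ge\underline y$. In this case, every successor state $(k+1,h',y')$ satisfies $y'-D_{k+1}(\bar b_{k+1}|h')\ge\underline y$.*
2. *The same holds for the upper bound, with the conditions $y+R_k(b|h)\le\bar y$ and $y'+R_{k+1}(\underline b_{k+1}|h')\le\bar y$.*
3. *Both functions are nonnegative and continuous in $b$. The rise is nondecreasing and the drop is nonincreasing. Neither decreases when $|h|$ decreases pointwise.*

Each bound alone is thus easy to protect. The difficulty is that one position must protect both, now and in all later states. The *floor policy* ignores the upper bound altogether and chooses
$$b_k=\min\{b\in\mathcal B_k:\ y-D_k(b\,|\,h)\ge\underline y\},$$
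or $\bar b_k$ if this set is empty. Our main result is that no policy does better.

**Theorem 1 (Optimality of the floor policy).** *Fix the regulation bids and suppose that some policy is safe. Then the floor policy is safe, and it is safe from every state from which some policy is safe.*

*Consequently, bids are deliverable if and only if the following policy is safe: hold the scheduled positions up to and including the first interval in which the signal is nonzero, and use the floor policy afterwards.*

Theorem 1 removes the search over policies from problem (M). As the floor policy does not depend on $\bar y$, its highest SOC is the least upper limit with which the regulation bids can be honored. The operator need not run the floor policy in normal operation. A trade proposed by any price-driven strategy preserves safety exactly when it respects the bounds in the current interval and the floor policy is safe afterwards.

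### 3.1 Intuition Behind the Floor Policy

A battery that charges converts the signal into SOC at rate $a$, while one that discharges does so at the higher rate $c$. A low SOC lets the operator meet each activation while charging, which narrows the range of outcomes.

The reverse policy, which keeps the SOC as high as the upper bound permits, is not optimal. Take $K=2$, $y_0=\underline y$, $\bar x=-\underline x=2r$, and $E=2ar\Delta t$, and sell $u_2=d_2=r$ in the second interval only. The floor policy waits, chooses $b_2=r$, and is safe. The reverse policy fills the battery and must then choose $b_2=-r$. A full upregulation drains $2cr\Delta t$, which exceeds $E$ if $\eta<1$.

In continuous time, the argument needs a second step. If little budget remains, the lowest SOC may occur inside an interval, and the floor policy may end that interval *above* another safe policy. We show that it then still ends below the level that every safe policy reaches when the earlier activations are erased.

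### 3.2 Computing the Floor Policy

If all signals are admissible, Theorem 1 yields a linear-time test. It is the counterpart, with losses, of Proposition 1 of Meunier and Sossou Edou (2026).

**Corollary 1.** *Let $\Xi$ contain all signals. Set $f_{K+1}=0$, $f_k=[f_{k+1}-\Delta t\,g(\bar b_k-u_k)]^+$, $z_0=y_0-\underline y$, and*
$$z_k=z_{k-1}+\Delta t\,g\Big(d_k+\max\Big\{\underline b_k,\ u_k+g^{-1}\Big(\frac{f_{k+1}-z_{k-1}}{\Delta t}\Big)\Big\}\Big).$$
*A safe policy exists if and only if $z_0\ge f_1$ and $z_k\le E$ for all $k$.*

**Example 2 (Losses accumulate).** Let $u=d=r$, $\bar x=-\underline x=2r$, and $y_0=\underline y$. Then $z_k=(1-\eta)z_{k-1}+2ar\Delta t$, and the least sufficient capacity is $2cr\Delta t\,(1-(1-\eta)^K)$. Without losses, it would not depend on $K$. $\square$

For activation limits, we adapt the averaging and linearization arguments of Lauinger et al. (2024, 2025).

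**Proposition 2 (Evaluation).** *Let $\Xi=\Xi_{\gamma,\Gamma}$, and let $h$ be constant on the intervals of a sampling grid whose step $\Delta s$ divides $\Delta t$. Then each of $R_k(b|h)$, $D_k(b|h)$, $\tilde R_k(b|h)$, and $\tilde D_k(b|h)$ is the largest value of $O(T/\Delta s)$ linear programs with $O(T/\Delta s)$ variables and constraints. For $h=0$, one may take $\Delta s=\Delta t$.*

Since $D_k$ is monotone in $b$, the floor position can be found by bisection.

## 4 Single-Stage Reformulation

To optimize the bids, we test them only in states in which no activation has occurred yet. Let $\mathcal X_{\rm rel}$ be the set of bids with
$$\underline y+D_k(b^0_k)\ \le\ y^0_{k-1}\ \le\ \bar y-R_k(b^0_k)\qquad\forall k\in\mathcal K.\tag{1}$$
Define the *width* $W_k(b)=\tilde R_k(b)+\tilde D_k(b)$, and let $\mathcal X_{\rm res}$ be the set of bids that satisfy (1) and
$$W_k(\underline b_k)\le E\qquad\forall k\in\mathcal K.\tag{2}$$
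Neither set involves a policy. For $\Xi_{\gamma,\Gamma}$, dualizing the programs of Proposition 2 gives mixed-integer bilinear descriptions of polynomial size.

Bids in $\mathcal X_{\rm res}$ can be delivered without keeping track of the signal. Given the current SOC $y$, set
$$\mathcal U_k(y)=\{b\in\mathcal B_k: y+R_k(b)\le\bar y\}\cup\{\underline b_k\},\qquad \mathcal L_k(y)=\{b\in\mathcal B_k: y-D_k(b)\ge\underline y\}\cup\{\bar b_k\}.$$
The *tracking policy* projects $g^{-1}((y^0_k-y)/\Delta t)$, the position that would restore the scheduled SOC, onto $\mathcal U_k(y)\cap\mathcal L_k(y)$.

**Theorem 2 (Relaxation and restriction).** *We have $\mathcal X_{\rm res}\subseteq\mathcal X\subseteq\mathcal X_{\rm rel}$, and the tracking policy delivers all bids in $\mathcal X_{\rm res}$. Let $\varepsilon=(c-a)(\bar x-\underline x)\Delta t/2$. If $\varepsilon<E$, then*
$$(1-\varepsilon/E)\,\mathcal X_{\rm rel}\subseteq\mathcal X_{\rm res}.$$
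*Hence, replacing $\mathcal X$ by $\mathcal X_{\rm res}$ in problem (M) retains at least a fraction $1-\varepsilon/E$ of its value. Without losses, the three sets coincide.*

Condition (2) ensures that the two bounds never demand conflicting positions. The scheduled position already passes this test by (1), and changing a single position alters the width by at most $\varepsilon$. This is why the error does not grow with the horizon.

**Example 3 (The relaxation is not exact).** In Example 2, schedule the positions that the floor policy chooses under the zero signal. Then $y^0_k-\underline y\le cr\Delta t$, and (1) holds with $E=(a+c)r\Delta t$. The required capacity tends to $2cr\Delta t$ as $K$ grows, so the shortfall tends to $\varepsilon/2$. $\square$

The tracking policy trades little when the signal is small.

**Proposition 3 (Intraday volume).** *If $\eta>1/2$ and $x\in\mathcal X_{\rm res}$, then the tracking policy satisfies, for every $\xi\in\Xi$,*
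$$\Delta t\sum_{k\in\mathcal K}|x^{\rm a}_k|\le\frac1{2\eta-1}\int_0^T u[\xi]^++d[\xi]^-\,d\tau .$$

## 5 Towards Tractability: The European Rules

### 5.1 Exactness for Sustainable Bids

We now cap the regulation bids, as prequalification does in practice.

**Assumption 2.** We have $\Xi=\Xi_{\gamma,\Gamma}$ and $u_k,d_k\le\bar r$ for all $k$. The headroom $\rho=\min\{\bar x,-\underline x\}-\bar r$ satisfies
$$\rho\ \ge\ \rho_0:=\frac{\gamma\,\bar r}{\gamma+\eta(\Gamma-\gamma)}.$$

For symmetric power limits, this is the least headroom that allows a battery to offer $\bar r$ indefinitely.

**Proposition 4.** *Let $\Xi=\Xi_{\gamma,\Gamma}$ and $u=d=\bar r>0$. If $-\underline x-\bar r<\rho_0$, then for any $E$, no policy is safe once $T$ is large enough.*

**Theorem 3 (Exactness).** *Under Assumption 2 and $E\ge2c\bar r\gamma$, bids are deliverable if and only if they satisfy (1). The tracking policy delivers them.*

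With this headroom, the operator can offset any activation within one cycle. The width is then at most that of two opposite activations, so (2) holds automatically. The same reasoning covers markets that close before delivery starts.

**Proposition 5 (Lead times).** *Suppose that $b_k$ may depend on the signal only before $\tau_k=[t_{k-1}-\ell]^+$, where $0\le\ell\le\Gamma$, and must equal $b^0_k$ if that part of the signal is zero. Let Assumption 2 hold and $E\ge2c\bar r(\gamma+\min\{\ell,\gamma\})$. Then bids are deliverable if and only if, for all $k$ and all $\xi\in\Xi$ that vanish before $\tau_k$,*

- *the positions $(b^0_1,\dots,b^0_k,\underline b_{k+1},\dots,\underline b_K)$ keep the SOC at or below $\bar y$, and*
- *the positions $(b^0_1,\dots,b^0_k,\bar b_{k+1},\dots,\bar b_K)$ keep the SOC at or above $\underline y$.*

### 5.2 Resulting Optimization Problem

When the activation period equals one trading interval, the constraints (1) become explicit. Write $w_k=u_k+d_k-\bar x$.

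**Theorem 4 (Explicit reformulation).** *Let Assumption 2 hold with $\gamma=\Delta t$ and $\Gamma=N\Delta t$, $N\ge2$. Suppose that $E\ge2c\bar r\Delta t$ and $\rho\ge\bar r\max\{1-\eta,\,1/(N-1)\}$. Then bids are deliverable if and only if there are $\mu_k\in[a,c]$ such that*
$$y^0_{k-1}+c\,\Delta t\,(b^0_k-u_k)\ge\underline y\qquad\forall k\in\mathcal K,\tag{3a}$$
$$y^0_{k-1}+a\,\Delta t\,(b^0_k+d_k)\le\bar y\qquad\forall k\in\mathcal K,\tag{3b}$$
$$y^0_{k-1}+\Delta t\max\{\mu_k(b^0_k+d_k),\ \mu_kb^0_k+aw_{k+1}\}\le\bar y\qquad\forall k<K.\tag{3c}$$
*Constraint (3c) follows from (3b) whenever $d_{k+1}\le d_k$.*

Constraints (3a) and (3b) leave room for one full activation and replace the usual SOC bounds. Constraint (3c) guards against a signal that first just cancels a scheduled discharge and then spends its remaining budget on a larger bid. Binary variables are needed only for the signs of the day-ahead bids, as in deterministic arbitrage.

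The constraints link only neighboring intervals, which permits dynamic programming.

**Proposition 6 (Approximation scheme).** *In the setting of Theorem 4, let $\bar x=-\underline x=P$ and $m=\min\{y_0-\underline y,\ \bar y-y_0,\ P\Delta t\}>0$. Let $\mathcal C$ impose $u=d=r\le\bar r$, the condition $y^0_K\ge y_0$, and constant bids on blocks, where each regulation block is a union of day-ahead blocks. Let $\Pi=\Delta t\sum_k(p^0_kx^0_k+p^{\rm a}_kr_k)$, with prices of any sign.*

*For each $\alpha\in(0,1)$, deliverable bids in $\mathcal C$ whose profit is within $2\alpha P\Delta t\sum_k(|p^0_k|+|p^{\rm a}_k|)$ of the value of (M) can be found in $O\big(K(E/\eta m)^2\alpha^{-4}\big)$ arithmetic operations.*

## 6 Applications

We evaluate the guarantees for the battery of Lauinger et al. (2025); we have not run a new backtest. The battery has $E=80$ kWh, a power rating of 50 kW, and $\eta^{\rm c}=\eta^{\rm d}=0.92$. The market has $\gamma=\Delta t=15$ min and $N=9$.

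1. **Without a cap on bids,** $\varepsilon\approx2.09$ kWh. The restriction earns at least 97.3% of the value of (M), for any prices and any horizon.
2. **For caps up to 44.29 kW,** the single-stage model is exact. It requires $E\ge24.1$ kWh, or $E\ge48.2$ kWh to cover all lead times up to $\Gamma$.
3. **For caps up to 43.34 kW,** Theorem 4 applies. This includes the German limit of 80% of rated power (see, e.g., Kortmann, Sanders, and Ulbig, 2026). With six regulation blocks per day, the exact multistage model has ten bilinear inequalities. The exact model without recourse has 4560.
4. **The intraday volume** is at most 1.45 times the regulation energy delivered.

## Conclusion

We asked which policy best protects the commitments of a lossy battery and how to bid when any policy may be used. Theorem 1 answers the first question: the floor policy succeeds whenever any policy does. Theorems 3 and 4 answer the second exactly for sustainable bids under European rules, and Theorem 2 answers it up to an explicit factor in general.

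Two questions remain open. We do not know the complexity of solving problem (M) exactly outside the setting of Section 5. We have also not optimized the intraday cash flows under uncertain prices, although Theorem 1 identifies the trades among which such an optimization may choose.

## References

Bertsekas, D. P., and I. B. Rhodes (1971). On the minimax reachability of target sets and target tubes. *Automatica* 7(2).

Engels, J., B. Claessens, and G. Deconinck (2019). Combined stochastic optimization of frequency control and self-consumption with a battery. *IEEE Transactions on Smart Grid*. arXiv:1710.08331.

European Commission (2017). Regulation (EU) 2017/1485 establishing a guideline on electricity transmission system operation.

Kortmann, S., H. Sanders, and A. Ulbig (2026). Data-driven sequential market optimization for front-of-the-meter battery energy storage systems. arXiv:2607.24075.

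Lauinger, D., L. Coté, and A. Sun (2025). Storage participation in electricity markets: Time discretization through robust optimization. arXiv:2510.10856.

Lauinger, D., F. Vuille, and D. Kuhn (2024). Reliable frequency regulation through vehicle-to-grid: Encoding legislation with robust constraints. *Manufacturing & Service Operations Management*. arXiv:2005.06042.

Lorca, Á., and X. A. Sun (2017). Multistage robust unit commitment with dynamic uncertainty sets and energy storage. *IEEE Transactions on Power Systems*. arXiv:1604.04890.

Meunier, F., and R. Sossou Edou (2026). Optimal inventory trading under exogenous random interventions. arXiv:2612.02195.

Wabersich, K. P., and M. N. Zeilinger (2021). A predictive safety filter for learning-based control of constrained nonlinear dynamical systems. *Automatica* 129.

Zhao, S., X. Lin, D. Aliprantis, H. N. Villegas, and M. Chen (2016). Online multi-stage decisions for robust power-grid operations under high renewable uncertainty. *IEEE INFOCOM*.

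Zou, Y., X. Lin, D. Aliprantis, and M. Chen (2018). Robust multi-stage power grid operations with energy storage. *IEEE INFOCOM*.

## A Proofs

We choose units such that $\Delta t=1$ and $\underline y=0$, so that $\bar y=E$ and $\gamma\ge1$. We write $\delta=|\xi|$ and call the integral of $\delta$ over a set its *mass*. We often use the following consequence of concavity:
$$z\mapsto g(z+p)-g(z-q)\ \text{ is nonincreasing for all }p,q\ge0.\tag{A1}$$

### A.1 Basic Properties

*Proof of Proposition 1.* The rate of change of the SOC increases with the position and lies between $g(b-u\delta)$ and $g(b+d\delta)$. By Assumption 1, replacing the part of $\xi\in\Xi(h)$ from $t_{k-1}$ onward by $\delta$ or by $-\delta$ gives another signal in $\Xi(h)$. These signals attain the two bounds. The positions $\bar b_l$ are thus the best later choices for the lower bound, and the lowest SOC under them has infimum $y-D_k(b|h)$. This proves the equivalence in claim 1. The statement about successors follows because $\Xi(h')\subseteq\Xi(h)$. Claim 2 is analogous.

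For claim 3, the choice $t=t_{k-1}$ gives nonnegativity. Each integral is monotone and $c$-Lipschitz in $b$. Finally, if $|h'|\le|h|$, then every continuation of $h$ is also a continuation of $h'$ by Assumption 1. $\square$

### A.2 The Floor Policy

**Lemma 1.** *Consider a state $(k,h,y)$ with $y\ge D_k(\bar b_k|h)$ and floor position $b$. Let $b'\in\mathcal B_k$ with $b'<b$. Then at least one of the following holds:*

(a) $\ y+g(b)\le D_k(b'|h)+g(b')$;

(b) $\ b>0$ *and* $y+g(b)\le au_k$.

*Proof.* We omit $k$ and $h$. As $b>\underline b$, minimality and continuity give $D(b)=y$ and $D(z)>y$ for $z\in[\underline b,b)$. Write $D=\max\{D^\circ,\tilde D\}$, where $D^\circ$ is the supremum over $t\in[t_{k-1},t_k]$.

Each integral in $\tilde D(z)$ covers all of $\mathcal T_k$. Its sum with $g(z)$ depends on $z$ only through $\int_{\mathcal T_k}g(z)-g(z-u\delta)\,d\tau$. By (A1), the function $\tilde D+g$ is therefore nonincreasing. If $D(b)=\tilde D(b)$, this proves (a).

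Now suppose that $D^\circ(b)>\tilde D(b)$. For $z\le0$, the SOC does not rise on $\mathcal T_k$ in the definition of the drop, so $D^\circ(z)\le\tilde D(z)$. Hence $b>0$. For $z\ge u$, we have $D^\circ(z)=0$. If $b>u$, then $D$ would vanish in a neighborhood of $b$, contradicting minimality. Hence $0<b\le u$.

On $[0,u]$, the function $D^\circ+g$ is convex, because $D^\circ$ is a supremum of convex functions and $g$ is linear there. It equals $au$ at $u$. With $z=[b']^+<b$, we obtain
$$y+g(b)=D^\circ(b)+g(b)\le\max\{D^\circ(z)+g(z),\ au\}.$$
If the second term is the larger one, then (b) holds. Otherwise (a) holds. This is immediate for $b'\ge0$, and for $b'<0$ it follows from
$$D^\circ(0)+g(0)\le\tilde D(0)+g(0)\le\tilde D(b')+g(b').\qquad\square$$

*Proof of Theorem 1.* Let $\pi$ be safe, and let $\pi'$ be safe from a state $(k_0,h_0,y)$. We show that the floor policy is safe from this state. The initial state with $\pi'=\pi$ is a special case.

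*Lower bound.* Proposition 1 gives $y\ge D_{k_0}(\bar b_{k_0}|h_0)$. By induction with the same proposition, the floor policy always finds a position with $y\ge D_k(b|h)$ and keeps the SOC nonnegative.

*Comparison runs.* Fix $\xi\in\Xi(h_0)$. Let $b_k$ be the positions of the floor policy under $\xi$, and let $y_k$ be its SOC at time $t_k$. We compare it with the following runs:

- the run of $\pi'$ from $(k_0,h_0,y)$ under the signal that equals $-\delta$ from $t_{k_0-1}$ onward;
- for each $j\ge k_0$, the run of $\pi$ under the signal that is zero before $t_{j-1}$ and equals $-\delta$ afterwards.

We say that these runs *start* at $t_{k_0-1}$ and $t_{j-1}$, respectively. Their signals lie in $\Xi$, so their SOC never exceeds $E$.

We show by induction on $k\ge k_0-1$ that some run that starts no later than $t_k$ has an SOC of at least $y_k$ at $t_k$. Each step will also show that the SOC of the floor policy is at most $E$ on $[t_{k-1},t_k]$. The run of $\pi'$ provides the base case.

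*Induction step.* Take a run with SOC $y'\ge y_{k-1}$ at $t_{k-1}$, history $h'$, and position $b'$ in interval $k$. Let $h$ be the history of $\xi$. As $|h'|\le|h|$ and the run belongs to a safe policy, Proposition 1 gives
$$D_k(b'|h)\le D_k(b'|h')\le y'.$$
On $\mathcal T_k$, the SOC of the floor policy changes at a rate of at most $g(b_k+d_k\delta)$, and that of the run changes at rate $g(b'+d_k\delta)$. If $b'\ge b_k$, the run stays above the floor policy and the step is complete. Otherwise, we apply Lemma 1.

In case (a), we have $y_{k-1}+g(b_k)\le y'+g(b')$. By (A1),
$$0\le g(b_k+d_k\delta)-g(b'+d_k\delta)\le g(b_k)-g(b').$$
Throughout $[t_{k-1},t_k]$, the SOC of the floor policy minus that of the run is thus at most $y_{k-1}-y'+g(b_k)-g(b')\le0$.

In case (b), we have $b_k>0$. The SOC of the floor policy on $[t_{k-1},t_k]$ is then at most
$$y_{k-1}+ab_k+ad_k\int_{\mathcal T_k}\delta\,d\tau\ \le\ au_k+ad_k\int_{\mathcal T_k}\delta\,d\tau.\tag{A2}$$
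We switch to the run of $\pi$ that starts at $t_{k-1}$. Let $y^*$ be its SOC at that time and $b^*$ its position. Its history is zero, and $\pi$ is safe against the indicator of $\mathcal T_k$. Hence $y^*+g(b^*-u_k)\ge0$. Since the slopes of $g$ are at least $a$, the SOC of this run at $t_k$ is
$$y^*+\int_{\mathcal T_k}g(b^*+d_k\delta)\,d\tau\ \ge\ y^*+g(b^*-u_k)+a\int_{\mathcal T_k}(u_k+d_k\delta)\,d\tau .$$
This is at least the right side of (A2), and it is at most $E$. The induction is complete.

*Deliverability.* The switching policy in the theorem follows the schedule, so its safety implies deliverability. Conversely, let $\pi$ be safe and follow the schedule. The two policies agree up to and including the first interval with a nonzero signal. The policy $\pi$ is safe from the state reached at the end of that interval, and hence so is the floor policy. $\square$

*Proof of Corollary 1.* The drop is largest for $\delta\equiv1$. Backward induction gives $D_k(b|h)=[f_{k+1}-g(b-u_k)]^+$ and $D_k(\bar b_k|h)=f_k$. The condition $z_0\ge f_1$ is thus necessary. If it holds, the floor position at SOC $z$ is
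$$b(z)=\max\{\underline b_k,\ u_k+g^{-1}(f_{k+1}-z)\},$$
and $z_k$ is the SOC of the floor policy under $\xi\equiv-1$.

The map $z\mapsto z+g(b(z)+d_k)$ is the maximum of $z+g(\underline b_k+d_k)$ and $f_{k+1}+g(b+d_k)-g(b-u_k)$, where $b=u_k+g^{-1}(f_{k+1}-z)$. Both terms are nondecreasing in $z$, the second by (A1). By induction, the SOC of the floor policy on $[t_{k-1},t_k]$ is at most $\max\{z_{k-1},z_k\}$ for every signal. Theorem 1 completes the proof. $\square$

*Proof of Proposition 2.* Fix the sampling interval that contains $t$, and let $\phi\in[0,\Delta s]$ be the offset of $t$ within it. Split every sampling interval into two cells of lengths $\phi$ and $\Delta s-\phi$. Let $\sigma_i$ be the length of cell $i$ and $m_i$ its mass. The lengths and the masses of past cells are affine in $\phi$. Every admissible signal satisfies $0\le m_i\le\sigma_i$, and any $2\Gamma/\Delta s$ consecutive masses sum to at most $\gamma$.

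Conversely, take masses that satisfy these linear constraints. We realize them in two ways: by making $\delta$ constant on each future cell, or by setting it to one at the end of each future cell and to zero elsewhere.

Both signals are admissible. A window of length $\Gamma$ starts and ends at the same offset in two cells $i$ and $i'$ of equal length, so it suffices to show that it collects at most $\max\{m_i,m_{i'}\}$ from these two. If $\delta$ is constant on both, the window collects a convex combination of the two masses. Otherwise, cell $i'$ has its mass at the end. With $q$ denoting the length of cell $i$ inside the window, the window then collects at most $\min\{m_i,q\}+[m_{i'}-q]^+\le\max\{m_i,m_{i'}\}$.

On a future cell with position $\beta$, concavity gives
$$\int g(\beta+d\delta)\,d\tau\le g(\sigma_i\beta+dm_i),\qquad \int g(\beta-u\delta)\,d\tau\ge(\sigma_i-m_i)\,g(\beta)+m_i\,g(\beta-u).$$
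The two realizations attain these bounds, respectively. We sum over the cells between $t_{k-1}$ and $t$. The rise then maximizes a concave piecewise linear function of $(\phi,m)$ over a polytope, and the drop maximizes a linear one. $\square$

### A.3 Relaxation and Restriction

**Lemma 2.** *We have $R_k=[\tilde R_k]^+$ and $D_k=[\tilde D_k]^+$. For $b\le b'$ in $\mathcal B_k$, we have $0\le W_k(b)-W_k(b')\le\varepsilon$.*

*Proof.* For $t\le t_k$, the integral defining $R_k(b)$ is at most $[g(b+d_k)]^+$. The indicator of $\mathcal T_k$ shows that $\tilde R_k(b)\ge g(b+d_k)$. This proves the first identity, and the second is analogous.

The width is a supremum over two signals and two end times. For each such choice, it depends on $b$ only through
$$\int_{\mathcal T_k}g(b+d_k\delta)-g(b-u_k\delta')\,d\tau .$$
The integrand is nonincreasing in $b$ by (A1). It is $(c-a)$-Lipschitz in $b$ and lies between $a$ and $c$ times $d_k\delta+u_k\delta'$. Hence
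$$0\le W_k(b)-W_k(b')\le(c-a)\min\{\bar b_k-\underline b_k,\ u_k+d_k\}.$$
The two terms in the minimum sum to $\bar x-\underline x$, so the right side is at most $\varepsilon$. $\square$

*Proof of Theorem 2.* A safe policy that follows the schedule chooses $b^0_k$ in the state $(k,0,y^0_{k-1})$. Proposition 1 then yields (1), so $\mathcal X\subseteq\mathcal X_{\rm rel}$.

Next, let $x\in\mathcal X_{\rm res}$. We show that the tracking policy maintains the invariant
$$D_k(\bar b_k|h)\le y\le E-R_k(\underline b_k|h).$$
It holds for $k=1$ by (1) and monotonicity, and it implies $y\in[0,E]$.

The sets $\mathcal U_k(y)$ and $\mathcal L_k(y)$ are closed intervals containing $\underline b_k$ and $\bar b_k$, respectively. If they were disjoint, some $b\in\mathcal B_k$ would lie in neither. Then $R_k(b)>E-y\ge0$ and $D_k(b)>y\ge0$. Lemma 2 would give $W_k(\underline b_k)\ge W_k(b)>E$, contradicting (2). The policy is thus well defined.

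Every $b\in\mathcal U_k(y)$ satisfies $y+R_k(b|h)\le E$. This follows from the invariant if $b=\underline b_k$, and from $R_k(b|h)\le R_k(b)$ otherwise. Likewise, every $b\in\mathcal L_k(y)$ satisfies $y\ge D_k(b|h)$. By Proposition 1, the bounds hold on $[t_{k-1},t_k]$ and the invariant holds at $k+1$. Under the zero history, the point to be projected is $b^0_k$, which lies in both sets by (1). The policy therefore follows the schedule.

Finally, let $x\in\mathcal X_{\rm rel}$ and $\theta=1-\varepsilon/E$. We mark quantities that belong to the bids $\theta x$ by a superscript. We have $\underline b^\theta_l\le\theta\underline b_l$ and $\bar b^\theta_l\ge\theta\bar b_l$. Homogeneity of $g$ thus gives
$$\tilde R^\theta_k(\theta b)\le\theta\tilde R_k(b),\qquad\tilde D^\theta_k(\theta b)\le\theta\tilde D_k(b).$$
The scheduled SOC becomes $(1-\theta)y_0+\theta y^0_k$. As $y_0\in[0,E]$, the bids $\theta x$ satisfy (1). Moreover, $W^\theta_k(\theta b^0_k)\le\theta E$ by (1) for $x$. Lemma 2 gives $W^\theta_k(\underline b^\theta_k)\le\theta E+\varepsilon=E$, which is (2). The claim on profits follows because $\Pi$ is linear and $\theta\mathcal C\subseteq\mathcal C$. $\square$

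*Proof of Proposition 3.* Let $y=y(t_{k-1})$ and $e=y-y^0_{k-1}$, and suppose that $e\ge0$. Then $b^0_k\in\mathcal L_k(y)$. We also have
$$\tilde R_k(b^0_k-e/a)\le\tilde R_k(b^0_k)-e\le E-y,$$
so $\max\{\underline b_k,\,b^0_k-e/a\}\in\mathcal U_k(y)$ by Lemma 2. The point to be projected lies in $[b^0_k-e/a,\,b^0_k]$, and hence so does its projection $b_k$. The case $e\le0$ is analogous.

In both cases, $v=|x^{\rm a}_k|\le|e|/a$. The difference $g(b_k)-g(b^0_k)$ has the sign of $-e$ and a magnitude in $[av,cv]$. Thus
$$|e+g(b_k)-g(b^0_k)|\le\max\{|e|-av,\ cv-|e|\}\le|e|-(2a-c)v .$$
The signal changes the SOC by at most $c$ times the regulation energy of the interval. We sum over $k$, use that the initial deviation is zero, and divide by $2a-c=c(2\eta-1)$. $\square$

### A.4 The European Rules

The definition of $\rho_0$ is equivalent to
$$a\rho_0(\Gamma-\gamma)=c(\bar r-\rho_0)\gamma.\tag{A3}$$

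*Proof of Proposition 4.* Let $\xi=1$ during the first $\gamma$ time units of each cycle of length $\Gamma$, and let $\xi=0$ otherwise. All positions are at most $\bar b=-\underline x-\bar r<\rho_0$. Each cycle thus changes the SOC by at most $c(\bar b-\bar r)\gamma+a\bar b(\Gamma-\gamma)$, which is negative by (A3). $\square$

**Lemma 3.** *Under Assumption 2, $W_k(b)\le2c\bar r\gamma$ for all $k$ and $b$. Moreover, any window of length $\Gamma$ after $t_k$ contributes a nonpositive amount to the rise and to the drop.*

*Proof.* Let $\nu=\gamma/\Gamma$ and $\kappa=a\rho_0+c(\bar r-\rho_0)$. We have $\nu\bar r\le\rho_0\le\bar r$ and $0\le\kappa\le c\bar r$, and (A3) gives $a\rho_0=\kappa\nu$. For $l>k$, we have $\underline b_l\le-\rho_0$ and $\bar b_l\ge\rho_0$. Therefore
$$g(\underline b_l+d_l\delta)\le a\bar r(\delta-\nu),\qquad -g(\bar b_l-u_l\delta)\le-(1-\delta)a\rho_0+\delta c(\bar r-\rho_0)=\kappa(\delta-\nu).$$
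Integrating over a window proves the second claim.

On $\mathcal T_k$, the two integrands are at most $g(b)+c\bar r\delta$ and $-g(b)+c\bar r\delta$. Hence both $\tilde R_k(b)-g(b)$ and $\tilde D_k(b)+g(b)$ are at most $c\bar r$ times the supremum of
$$\int_{\mathcal T_k}\delta\,d\tau+\Big[\int_{t_k}^t(\delta-\nu)\,d\tau\Big]^+ .$$
If the bracket vanishes, this expression is at most $1\le\gamma$. Otherwise, write $t-t_{k-1}=j\Gamma+s$ with integer $j$ and $0\le s<\Gamma$. The mass on $[t_{k-1},t]$ is at most $j\gamma+\min\{s,\gamma\}$, so the expression is at most $\min\{s,\gamma\}+\nu(1-s)$. This is at most $\gamma$ if $s\ge1$ and at most $1$ if $s<1$. $\square$

*Proof of Theorem 3.* By Lemma 3, condition (2) always holds. The claim follows from Theorem 2. $\square$

*Proof of Proposition 5.* If the signal vanishes before $\tau_k$, the first $k$ positions are the scheduled ones and the later ones lie in $\mathcal B_l$. This proves necessity.

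For sufficiency, call a signal *consistent* at step $k$ if it agrees with the observations before $\tau_k$. We maintain the following invariant. For all consistent signals, completing $b_1,\dots,b_{k-1}$ by the lowest positions respects the upper bound, and completing them by the highest positions respects the lower bound. For $k=1$, this follows from the stated conditions.

Let $\mathcal U$ be the set of $b_k\in\mathcal B_k$ whose lowest completion respects the upper bound for all consistent signals. Define $\mathcal L$ likewise for the lower bound. These are closed intervals containing $\underline b_k$ and $\bar b_k$, respectively.

If they were disjoint, some $b$ would lie in neither. By the invariant, the violations would occur after $t_{k-1}$. There would thus be two consistent signals with SOC values $y^1,y^2\in[0,E]$ at $t_{k-1}$ such that $y^1+R_k(b)>E$ and $y^2<D_k(b)$. The signals differ only from $\tau_k$ onward, so $y^1-y^2\le2c\bar r\min\{\ell,\gamma\}$. Lemma 2 would give
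$$W_k(b)>E-y^1+y^2\ge2c\bar r\gamma,$$
contradicting Lemma 3.

We choose the point of $\mathcal U\cap\mathcal L$ closest to $b^0_k$. This preserves the invariant, which after step $K$ states that the policy is safe. If the observations are zero, the stated conditions show by induction that this point is $b^0_k$. $\square$

*Proof of Theorem 4.* By Theorem 3, it suffices to show that (1) is equivalent to (3). We have $g(z)=\min_{\mu\in[a,c]}\mu z$. By the minimax theorem for biaffine functions on compact intervals, some $\mu_k$ satisfies (3c) if and only if
$$y^0_{k-1}+g(b^0_k+d_ks)+(1-s)\,aw_{k+1}\le E\qquad\forall s\in[0,1].\tag{A4}$$
If $d_{k+1}\le d_k$, then $w_{k+1}\le d_k$, and the choice $\mu_k=a$ reduces (3c) to (3b).

*Necessity.* The indicator of $\mathcal T_k$ gives $D_k(b)\ge c[u_k-b]^+$ and $R_k(b)\ge a[b+d_k]^+$, which yields (3a) and (3b). Next, let $\delta=s$ on $\mathcal T_k$, let $\delta=1$ on $[t_k,t_k+1-s)$, and let $\delta=0$ elsewhere. This signal has mass one and is admissible. Note that $w_{k+1}=\underline b_{k+1}+d_{k+1}$. Evaluating the rise at $t_k+1-s$ if $w_{k+1}\ge0$, and at $t_k$ otherwise, yields (A4).

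*Sufficiency: setup.* By induction, (3a) and (3b) imply that $y^0_l\in[0,E]$ for all $l$ and that
$$y^0_{l-1}+g(b^0_l-u_l)\ge0,\qquad y^0_{l-1}+g(b^0_l+d_l)\le E.\tag{A5}$$
Fix $k$, an admissible $\delta$, and an end time $t$. By (A5), the bounds in (1) hold for $t\le t_k$. By Lemma 3, we may remove full windows from the end and assume that $t_k<t\le t_k+N$.

Let $t\in(t_{n-1},t_n]$, so that $k<n\le k+N$. Let $s_l$ be the mass in $\mathcal T_l$ before $t$, and set $S=\sum_{k<l<n}s_l$. If $n<k+N$, then $\sum_{l=k}^ns_l\le1$. If $n=k+N$, then $s_k\le1-S$ and $s_n\le1-S$.

In each of the next two parts, $v_l$ denotes the SOC at $t_l$ that the positions $b_k,b_{k+1},\dots$ produce from $v_{k-1}=y^0_{k-1}$ without activations.

*Sufficiency: lower bound.* Here $b_k=b^0_k$ and $b_l=\bar b_l\ge\rho_0$ for $l>k$. Thus $v_l\ge y^0_l\ge0$, and $v_l$ is nondecreasing for $l\ge k$. Set $\kappa_l=g(b_l)-g(b_l-u_l)$ for $l<n$, and $\kappa_n=[-g(b_n-u_n)]^+$. By concavity and $g(b_n)\ge0$,
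$$y(t)\ge v_{n-1}-\sum_{l=k}^n\kappa_ls_l .$$
By (A5), we have $\kappa_l\le v_l\le v_{n-1}$ for $l<n$, and $\kappa_n\le v_{n-1}$. If $n<k+N$, this gives $y(t)\ge0$.

If $n=k+N$, then (A3) gives
$$\kappa_n\le c(\bar r-\rho_0)=a\rho_0(N-1)\le v_{n-1}-v_k .$$
Hence $\kappa_k+\kappa_n\le v_{n-1}$, and $y(t)\ge v_{n-1}-Sv_{n-1}-(1-S)v_{n-1}=0$.

*Sufficiency: upper bound.* Here $b_k=b^0_k$ and $b_l=\underline b_l\le-\rho$ for $l>k$. Thus $v_l\le y^0_l$ and $b_l\le b^0_l$. If $n=k+N$, the period after $t_k$ contributes at most $a(\bar r-\rho(N-1))\le0$, and (A5) applies. We may therefore assume that $\sum_{l=k}^ns_l\le1$.

Set $\lambda=\max\{d_k,\dots,d_{n-1},w_n\}\in[0,\bar r]$. Let $j$ be the first index in $\{k,\dots,n-1\}$ with $d_j\ge\eta\lambda$, and let $j=n$ if there is none. The contributions of the intervals are bounded as follows.

- An interval $l<j$ contributes at most $g(b_l)+cd_ls_l\le g(b_l)+a\lambda s_l$.
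- An interval $l$ with $j\le l<n$ contributes at most $g(b_l+d_ls_l)\le a(b_l+\lambda s_l)$, by Jensen's inequality.
- The last interval contributes at most $aw_ns_n\le a\lambda s_n$, because $b_n\le0$ and $s_n\le t-t_{n-1}$.

Four cases remain.

1. If $j=n$, then $\lambda=w_n$ and $y(t)\le v_{n-1}+a(b_n+d_n)\le E$ by (3b).
2. If $j<n-1$, then $y(t)\le v_{j-1}+a(b_j+\lambda+b_{j+1})$. Since $\lambda-d_j\le(1-\eta)\bar r\le\rho\le-b_{j+1}$, this is at most $v_{j-1}+a(b_j+d_j)\le E$.
3. If $j=n-1$ and $\lambda=d_j$, then again $y(t)\le v_{j-1}+a(b_j+d_j)\le E$.
4. If $j=n-1$ and $\lambda>d_j$, then $\lambda=w_n$. Hence $y(t)\le v_{j-1}+g(b_j+d_js_j)+(1-s_j)aw_n\le E$ by (A4). $\square$

*Proof of Proposition 6.* By Theorem 4, the feasible set is compact. Take optimal bids and multiply them by $1-\alpha$. This creates a slack of at least $\alpha m$ in (3a), (3b), and (A4), and of at least $\alpha P$ in the power limits.

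Round the regulation bids down to multiples of $\alpha P$, which only relaxes these constraints. Round the scheduled SOC at the end of each day-ahead block up to the grid $y_0+\zeta\mathbb Z$, where $\zeta=\alpha\eta m/2$, and adjust the day-ahead bids accordingly. Each $y^0_k$ changes by at most $\zeta$, and each $b^0_k$ by at most $\zeta/a\le\alpha P/2$. The left sides of (3a), (3b), and (A4) thus change by at most $\zeta+c\zeta/a\le\alpha m$. The terminal condition is preserved.

The rounded bids are therefore feasible. Each differs from its optimal value by at most $2\alpha P$, which bounds the loss of profit.

The best feasible bids on the grid form a longest path in a layered graph with one layer per boundary of a day-ahead block. A node records the scheduled SOC and the regulation bid of the next block, so each layer has $O(E/(\eta m\alpha^2))$ nodes. Two consecutive nodes determine all constraints and the profit of the block between them. Constraint (A4) needs to be checked only at $s=0$, at $s=1$, and at the kink of $g$. Examining all pairs of consecutive nodes takes the stated number of operations. $\square$
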